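\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\vac}{|\mathrm{vac}\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\Gs}{\mathcal G_s}
\newcommand{\Be}{\mathcal J}
\newcommand{\Ot}{\tilde O}
\begin{document}
\title{Scalable Quantum Logic with Permanent Strong Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a spin-1/2 chain with uniform, permanent Heisenberg coupling, placed in a static field gradient and driven by a spatially uniform radio-frequency field, is a scalable quantum computer. This holds for every fixed nonzero ratio of the coupling to the gradient, however large. A circuit of $G$ gates on $n$ qubits is implemented with error $\varepsilon$ using $O(n\log M/\log\log M)$ spins and $O(G\log M/\log\log M)$ rectangular pulses, where $M=nG/\varepsilon$, in a time polynomial in $M$. The earlier ``qubitless'' scheme for this Hamiltonian needs exponentially many pulses. Our logical states are dilute sets of Wannier--Stark magnons. The gates rest on a two-magnon blockade, which we establish without expanding in the coupling.
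\end{abstract}
\maketitle

\section{Introduction}

Most designs for a quantum computer require the coupling between qubits to be switchable, weak, or diagonal in the computational basis. A strong permanent exchange coupling is none of these. Kassman, Berman, Tsifrinovich and L\'opez \cite{kbtl} showed that it still permits quantum logic. They labeled the $2^L$ eigenstates of a Heisenberg chain in a non-uniform field by binary numbers, and drove transitions between them with uniform resonant pulses. A one-qubit rotation then takes $2^{L-1}$ pulses, one for each pair of levels. As those authors noted, the procedure does not scale.

Later proposals obtain scalability by changing the hardware. Benjamin and Bose \cite{bb} keep the exchange on, but switch Zeeman energies over a range much larger than the coupling. Santos \emph{et al.}\ \cite{santos} suppress hopping with designed site energies, again spread over a range much larger than the coupling. Burgarth \emph{et al.}\ \cite{burgarth} and Kay and Pemberton-Ross \cite{kay} use chains equivalent to free fermions, with local control at one end. For global control, Hu \emph{et al.}\ \cite{hu} give a criterion for universality, but no bound on the time needed for a circuit. The closest efficiency theorem is that of Werner \cite{werner}, which builds on Ref.~\cite{cp}. It simulates $G$ gates on $n$ qubits to error $\varepsilon$ with one global field. It uses $O(n^2)$ spins on a designed graph, with an Ising coupling that grows as $Gn^3/\varepsilon$.

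Here we show that the Hamiltonian of Ref.~\cite{kbtl}, with a linear field profile, is scalable as it stands. The coupling $J$ and the Larmor frequency step $\delta\omega$ are arbitrary nonzero constants, independent of the circuit and of the accuracy. The overhead in spins and in pulses is sublogarithmic, and the time is polynomial. To our knowledge, this is the first efficient scheme for a Heisenberg chain at fixed $J/\delta\omega$ whose only control is a weak uniform field. The polynomial has high degree, higher than in Ref.~\cite{werner}, so the result concerns scaling and is not a design for a practical device.

We store information in Wannier--Stark states \cite{ws} of magnons. Magnons selected by frequency in a gradient were proposed earlier as couplers between nuclear spins \cite{goto}. For undriven tilted chains, the few-particle spectrum is known to be pure point \cite{deroeck}, and well separated particles evolve almost freely for long times \cite{shang}. Computation also needs the opposite kind of statement: nearby magnons must interact strongly enough to block a transition. We prove this for all nonzero $J/\delta\omega$.

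\section{Logical Qubits on a Ladder of Levels}

We first describe the logic that we want to implement. Consider a ladder of modes labeled by integers, in which mode $a$ has energy $a$. Fix a large integer $\ell$. A logical state $|S\rangle_l$ is specified by a set $S$ of occupied modes, any two of which are at least $20\ell$ apart. Its energy is given by
\begin{equation}
\mathcal E|S\rangle_l=\Big(\sum_{a\in S}a\Big)|S\rangle_l .
\end{equation}
Qubit $j$, for $j=1,\dots,n$ with $n\ge2$, has the \emph{home} $p_j=200\ell j$. It has the value 1 when $p_j\in S$.

We want a pulse of integer frequency $c$, phase $\phi$ and area $\theta$ to act, in the interaction representation, as
\begin{equation}\label{rule}
\mathsf R_c(\theta,\phi)=\exp\Big[\frac{i\theta}{2}\big(e^{-i\phi}Q+e^{i\phi}Q^\dagger\big)\Big].
\end{equation}
Here $Q|S\rangle_l=|S\cup\{c\}\rangle_l$ if every element of $S$ is at least $20\ell$ from $c$, and $Q|S\rangle_l=0$ otherwise. This is the blockade rule familiar from Rydberg atoms \cite{jaksch}.

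For $c=p_j$, Eq.~(\ref{rule}) rotates qubit $j$ about an axis in the $xy$ plane, whatever the values of the other qubits. One pulse thus drives $2^{n-1}$ transitions at once. Three pulses with $\theta\le2\pi$ give any one-qubit gate, up to an overall phase.

\section{Tilted Heisenberg Chain Quantum Computer}

With $\hbar=1$, the Hamiltonian during a pulse is $H+V$, where
\begin{gather}
H=-\sum_{k=0}^{L-1}(\omega_0+k\,\delta\omega)I^z_k-2J\sum_{k=0}^{L-2}\mathbf I_k\cdot\mathbf I_{k+1},\nonumber\\
V=-\frac\Omega2\Big(e^{-i(\nu t+\phi)}I^-+e^{i(\nu t+\phi)}I^+\Big),\qquad I^\pm=\sum_kI_k^\pm .\label{model}
\end{gather}
We take $L=200\ell(n+1)$. By a choice of units and of the direction of the chain, we set $\delta\omega=1$. The coupling $J\neq0$ may have either sign.

The initial state $\vac$ has all spins up, and energies are measured from it. A down spin is a magnon, and the magnon number $N$ commutes with $H$. We work in the frame rotating at $\omega_0+2J$, so that $(\omega_0+2J)N$ is subtracted from $H$. A pulse with $\nu=\omega_0+2J+c$ then has frequency $c$.

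On the infinite chain, one magnon has the Hamiltonian
\begin{equation}
(hf)(k)=kf(k)-J[f(k-1)+f(k+1)].
\end{equation}
Its finite-chain version $h_L$ differs only by bounded terms at the two ends. The eigenfunctions of $h$ are Bessel functions \cite{ws,watson},
\begin{equation}\label{bessel}
\psi_a(k)=\Be_{k-a}(2J),\qquad h\psi_a=a\psi_a,\qquad
|\psi_a(k)|\le\frac{|J|^{|k-a|}}{|k-a|!},\qquad
\sum_k\psi_a(k)=\sum_a\psi_a(k)=1 .
\end{equation}
At strong coupling each mode covers about $4|J|$ spins, so no single spin carries a qubit.

Let $A(f)=\sum_kf(k)I_k^-$. These operators commute, and $\|A(f)\|\le\|f\|_1$. Let $F_a$ be $\psi_a$ restricted to $|k-a|\le40\ell$ and normalized. The $n$ qubits are encoded by the isometry
\begin{equation}
W_0|S\rangle_l=\prod_{a\in S}A(F_a)\vac,\qquad S\subseteq\{p_1,\dots,p_n\}.
\end{equation}
Qubit $j$ is read out by counting the down spins within $40\ell$ of its home. All pulses have the same Rabi frequency,
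\begin{equation}
\Omega=\lambda^{38},\qquad\text{where}\quad\lambda=\ell^{-\ell}.
\end{equation}

\medskip\noindent\textbf{Main result.} \emph{For every $J\ne0$ there are constants $C$ and $\ell_0$ with the following property. Let $\ell\ge\ell_0$, and let $\mathsf U$ be a circuit of $G$ gates, each a one-qubit gate or a controlled-phase gate on neighboring qubits. There is an explicit sequence of at most $1100\,\ell G$ rectangular pulses, each of duration at most $2\pi/\Omega$, whose exact propagator $U(T,0)$ obeys}
\begin{equation}\label{main}
\big\|U(T,0)W_0-e^{i\alpha}W_0\,e^{-i\mathcal ET}\,\mathsf U\big\|\le nG\,(C/\ell)^\ell .
\end{equation}
\emph{Here $T$ is the total time, $\alpha$ is an overall phase, and the norm is the operator norm.}
\medskip

The factor $e^{-i\mathcal ET}$ is the known free precession and does not affect the readout. The following sections prove (\ref{main}).

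Throughout, $C$ denotes constants that depend only on $J$, and $\ell$ is large. We write $x\lesssim y$ for $x\le C^\ell y$, and $\Ot(y)$ for a term of norm $\lesssim y$. Fixed powers of $\ell$ are absorbed by this notation. Since $(C\ell)^j/j!\le e^{C\ell}$, we have, uniformly in $j$ and $k$,
\begin{equation}\label{decay}
C^j/j!\lesssim\ell^{-j},\qquad|\psi_a(k)|\lesssim\ell^{-|k-a|}.
\end{equation}
We also use a shorter normalized truncation $f_a$ of $\psi_a$, to $|k-a|\le6\ell$. By (\ref{decay}),
\begin{equation}\label{trunc}
\|f_a-\psi_a\|_1+\|(h-a)f_a\|\lesssim\lambda^6,\qquad
\|F_a-\psi_a\|_1+\|(h-a)F_a\|\lesssim\lambda^{40}.
\end{equation}

The interaction between magnons is given by an exact identity of spin-wave theory \cite{dyson},
\begin{equation}\label{B}
\big[[H,A(g)],A(f)\big]=B(g,f)\equiv2J\sum_k[g(k+1)-g(k)][f(k+1)-f(k)]\,I_k^-I_{k+1}^- .
\end{equation}
Indeed, the contribution of one bond acts on two spins and raises $N$ by two. It is therefore a multiple of $I_k^-I_{k+1}^-$, and the coefficient is found by acting on $\vac$. Note that $B$ commutes with every $A$.

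\section{Controlled-Phase Gate}\label{sec:gate}

Assume for the moment that (\ref{rule}) is exact. We use two standard blockade operations, in the form given by Cesa and Pichler \cite{cp}.

The first moves a qubit from mode $b$ to mode $b'=b\pm1$. Apply $\pi$-pulses of phase zero at $b$, $b'$ and $b$, in that order. They give
\begin{equation}
|\emptyset\rangle_l\to i|b\rangle_l\to i|b\rangle_l\to-|\emptyset\rangle_l,\qquad
|b\rangle_l\to i|\emptyset\rangle_l\to-|b'\rangle_l\to-|b'\rangle_l .
\end{equation}
To couple qubits $i$ and $i+1$, we leave the first at $a=p_i$ and bring the second to $b=a+20\ell$ by $180\ell$ such moves.

The second operation is a $2\pi$-pulse at $c=a+2\ell$. Either qubit blocks it, so it changes the sign of the state $00$ alone. Up to an overall sign, this is the controlled-phase gate $\mathrm{diag}(1,1,1,-1)$ times a Pauli $Z$ on each qubit. We then move the second qubit home and undo the two $Z$ gates. The total is at most $1080\ell+7$ pulses.

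We need to justify (\ref{rule}) only for the states that occur in these sequences. Every gate takes place in an interval $[p_i,p_{i+1}]$ that contains the pulse frequency $c$. We call the labels in this interval \emph{active}, and the other qubits \emph{spectators}. During a pulse, the active part of $S$ belongs to a family $\mathcal A$ of at most six sets:
\begin{itemize}
\item for a one-qubit gate, the four subsets of $\{p_i,p_{i+1}\}$;
\item for a move, the sets $\emptyset$, $\{b\}$, $\{b'\}$, each with or without $a$;
\item for the $2\pi$-pulse, the sets $\emptyset$, $\{c\}$, $\{a\}$, $\{b\}$, $\{a,b\}$.
\end{itemize}
The span of each family is invariant under $Q$ and $Q^\dagger$. Each set in it is of one of three types:
\begin{itemize}
\item \emph{Free.} All labels are at least $20\ell$ from $c$.
\item \emph{Blocked at short range.} One label is within $2\ell$ of $c$, and may equal $c$. A second label, if present, is at least $20\ell$ from the first.
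\item \emph{Blocked at long range.} There is only one active label, and it is $18\ell$ from $c$.
\end{itemize}
The same Rabi frequency must therefore give blockade at distance $18\ell$ and leave a pair at distance $20\ell$ undisturbed.

\section{Two-Magnon Blockade}\label{sec:two}

On the infinite chain, a two-magnon state is a function $v(k,k')$ with $k<k'$. Its Hamiltonian is
\begin{equation}
H_2=H_0-2J\Pi .
\end{equation}
Here $H_0=h\otimes1+1\otimes h$ acts on the antisymmetric extension of $v$, and $\Pi$ projects on $k'=k+1$. We call $u$ a \emph{contact vector} if $u=\Pi u$, and write $u(k)=u(k,k+1)$. Both $H_0$ and $H_2$ differ from $X=k+k'$ by bounded operators.

The eigenvectors of $H_0$ are the Slater determinants $\psi_a\wedge\psi_b$, with energy $a+b$. Fix an integer $E$. The level $E$ is infinitely degenerate. We denote its states by $|d\rangle$, where $d=b-a\ge1$ has the parity of $E$. Let $P$ project on this level. Let $R$ equal $(H_0-E)^{-1}$ on the other levels and zero on this one, so that $\|R\|\le1$.

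A pulse at $c$ acting on a magnon in mode $a$ probes $H_2$ at the integer energy $E=a+c$. There is no gap at this energy, because distant pairs have arbitrarily small shifts. In place of a gap we use bounds on the resolvent
\begin{equation}
\Gs=(H_2-E-is)^{-1},\qquad0<s\le1 .
\end{equation}
A translation by one site changes $E$ by two, so all constants can be taken independent of $E$.

\subsection{Contact amplitudes and a symmetry}

For a contact vector define $\hat u(q)=\sum_ku(k)e^{iq(k+1/2-E/2)}$ on $|q|\le\pi$, and put $z(q)=4J\sin(q/2)$. Graf's addition theorem \cite{watson} states that
\[
\sum_j\Be_{j+p}(2J)\Be_j(2J)e^{iq(j+p/2)}=i^p\Be_p(z(q)).
\]
Apply it to the two terms of the determinant. The transform of $\Pi|d\rangle$ is then
\begin{equation}
i^{d-1}\big[\Be_{d-1}(z)+\Be_{d+1}(z)\big]=\int_{-1}^1e^{izy}\,U_{d-1}(y)\,d\mu(y).
\end{equation}
The $U_j$ are the Chebyshev polynomials of the second kind, which are orthonormal for $d\mu=(2/\pi)\sqrt{1-y^2}\,dy$. The equality follows on setting $y=\cos\vartheta$. By Parseval's identity,
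\begin{equation}\label{cheb}
\langle d|u\rangle=\int_{-1}^1\mathcal F_u(y)U_{d-1}(y)\,d\mu(y),\qquad
\mathcal F_u(y)=\int_{-\pi}^{\pi}\hat u(q)e^{-iz(q)y}\frac{dq}{2\pi}.
\end{equation}

Now consider the unitary reflection
\[
(\Sigma v)(k,k')=(-1)^{k'-k-1}v(E-k',E-k).
\]
It reverses both $X-E$ and the hopping, so $\Sigma R\Sigma=-R$. On contact vectors it sends $\hat u(q)$ to $\hat u(-q)$, and hence $\mathcal F_u(y)$ to $\mathcal F_u(-y)$.

Suppose that a contact vector has $Pu=0$. By (\ref{cheb}), $\mathcal F_u$ is orthogonal to all polynomials of parity $(-1)^{E-1}$. It therefore has parity $(-1)^E$ on $[-1,1]$, and on the whole line because it is entire. The map $u\mapsto\mathcal F_u$ is injective, since $z(q)$ is monotonic. Thus $\Sigma u=(-1)^Eu$, and
\begin{equation}\label{zero}
u=\Pi u,\quad Pu=0\qquad\Longrightarrow\qquad\langle u|R|u\rangle=0 .
\end{equation}

\subsection{Response to a contact vector}

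We claim that every contact vector satisfies
\begin{equation}\label{lap}
\|\Pi\Gs u\|\le C\|u\|,\qquad\|\Gs u\|\le Cs^{-1/2}\|u\| .
\end{equation}
The second bound follows from the first, because $s\|\Gs u\|^2=\mathrm{Im}\langle u|\Pi\Gs u\rangle$.

Suppose that the first bound fails. Then there are numbers $s_j$ and contact vectors $u_j\to0$ such that $\chi_j=\mathcal G_{s_j}u_j$ has $\|\Pi\chi_j\|=1$. Note that $s_j\le s_j\|\chi_j\|\le\|u_j\|\to0$. Define the bounded sequence of contact vectors
\[
\xi_j=u_j+2J\Pi\chi_j=(H_0-E-is_j)\chi_j .
\]
The first expression gives $\mathrm{Re}\langle\xi_j|\chi_j\rangle\to2J$. The second gives $\|P\xi_j\|\le s_j\|\chi_j\|\to0$. Since $H_0$ has integer spectrum, the Hermitian part of $(H_0-E-is)^{-1}$ differs from $R$ by at most $s^2$. Hence $\langle\xi_j|R|\xi_j\rangle\to2J$.

The operator $\Pi R$ is compact, because $\Pi(1+|X-E|)^{-1}$ is compact and $(1+|X-E|)R$ is bounded. A weak limit point $\xi$ of the sequence therefore satisfies
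\[
\xi=\Pi\xi,\qquad P\xi=0,\qquad\langle\xi|R|\xi\rangle=2J\ne0 .
\]
This contradicts (\ref{zero}) and proves (\ref{lap}), with no exceptional values of $J$.

\subsection{Response to a localized vector}

We measure distance from the point $k=k'=E/2$ by the integer
\[
w=|k-E/2|+|k'-E/2|=\max(|X-E|,\,k'-k),
\]
and define the weighted norm
\begin{equation}
\|v\|_*=\sup_{j\ge0}\ \ell^{\,j}\,\|1_{w\ge j}\,v\| .
\end{equation}
By the generating function of the Bessel functions, $H_0=e^\Gamma Xe^{-\Gamma}$. Here $\Gamma$ is $J$ times the difference of the right and left shifts, summed over the two magnons. It has norm at most $4|J|$ and changes $w$ by at most one. Thus $\|\Gamma v\|_*\le4|J|\ell\|v\|_*$, and
\begin{equation}\label{gamma}
\|e^{\pm\Gamma}v\|_*\lesssim\|v\|_* .
\end{equation}

The blockade is expressed by the bound
\begin{equation}\label{block}
\|\Gs v\|\lesssim s^{-1/2}\|v\|_*\qquad\text{for }\lambda^{38}\le s\le1 .
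\end{equation}
An allowed resonant transition would instead give growth as $s^{-1}$. To prove (\ref{block}), we construct a contact vector $u$ with nearly the same resonant part as $v$.

Let $v_d=\langle d|v\rangle$. This is the value of $e^{-\Gamma}v$ at a point with $w=d$, so (\ref{gamma}) gives
\begin{equation}\label{tail}
\Big(\sum_{d\ge j}|v_d|^2\Big)^{1/2}\lesssim\ell^{-j}\|v\|_* .
\end{equation}
Put $r=19\ell$, and write $\sum_{d\le r}v_dU_{d-1}(y)=\sum_{j<r}\beta_jy^j$. The coefficients of $U_{d-1}$ are at most $3^d$ in modulus, so $|\beta_j|\lesssim\ell^{-j}\|v\|_*$. Since $j!\le(19\ell)^j$, we get $j!\,|\beta_j|\lesssim\|v\|_*$.

Let $\rho(z)$ be the polynomial of degree less than $r$ on $|z|\le4|J|$ with moments
\[
\int\rho(z)(-iz)^j\,dz=j!\,\beta_j,\qquad0\le j<r .
\]
The orthonormal Legendre polynomials of degree less than $r$ on this interval have coefficients bounded by $C^r$. Expanding $\rho$ in them gives $\|\rho\|_{L^2}\lesssim\|v\|_*$.

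Define $u$ by $\hat u(q)=2\pi|z'(q)|\rho(z(q))$. Then $\|u\|\lesssim\|v\|_*$, and $\mathcal F_u(y)=\int\rho(z)e^{-izy}dz$. For $|y|\le1$, Taylor's theorem gives
\[
\Big|\mathcal F_u(y)-\sum_{j<r}\beta_jy^j\Big|\le\|\rho\|_{L^1}\frac{(4|J|)^r}{r!}\lesssim\lambda^{19}\|v\|_* .
\]
By (\ref{cheb}), Bessel's inequality and (\ref{tail}), it follows that $\|P(v-u)\|\lesssim\lambda^{19}\|v\|_*$.

Now apply $\Gs$ to the three terms of $v=u+P(v-u)+(1-P)(v-u)$. The first is bounded by (\ref{lap}). The second contributes $\Ot(s^{-1}\lambda^{19}\|v\|_*)$, and $\lambda^{19}\le s^{1/2}$. For the third, use
\[
1-P=(H_2-E-is)R+isR+2J\Pi R .
\]
With (\ref{lap}), this gives $\|\Gs(1-P)\|\le Cs^{-1/2}$, and (\ref{block}) is proved.

In particular, take $v$ of finite support, $s=\lambda^{38}$ and $\ell\to\infty$. Then $s\Gs v\to0$. Hence, for any $J\neq0$, no eigenvalue of $H_2$ lies on the noninteracting ladder.

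\subsection{Localized solutions}

To use these bounds in the presence of other magnons, we need approximate solutions of $(H_2-E)\chi=v$ with finite support.

Let $y_j=\|1_{|X-E|\ge j}\Gs v\|$. The operator $H_2-X$ has norm at most $6|J|$ and changes $X$ by at most one. The resolvent equation therefore gives
\[
j\,y_j\le\ell^{-j}\|v\|_*+6|J|\,y_{j-1},\qquad j\ge1 .
\]
Iteration yields $\ell^{\,j}y_j\le e^{6|J|\ell}(\|v\|_*+\|\Gs v\|)$. (Similar decay in the center of mass is proved for eigenvectors in Ref.~\cite{deroeck}.) On contact configurations $w=\max(|X-E|,1)$, so $\|\Pi\Gs v\|_*\lesssim\|v\|_*+\|\Gs v\|$. Inserting this and (\ref{gamma}) in
\[
\Gs v=e^\Gamma(X-E-is)^{-1}e^{-\Gamma}(v+2J\Pi\Gs v),
\]
we find $\|\Gs v\|_*\lesssim s^{-1}(\|v\|_*+\|\Gs v\|)$.

Now set $\chi=1_{w\le j}\Gs v$, in which both magnons are within $j$ sites of $E/2$. The commutator of $H_2$ with the cutoff involves only configurations with $w\ge j$. Therefore
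\begin{equation}\label{res}
\|(H_2-E)\chi-v\|\lesssim s\|\Gs v\|+\ell^{-j}s^{-1}\big(\|v\|_*+\|\Gs v\|\big).
\end{equation}

We need the four cases below. In the first three $E=a+c$, and $g$ is any function bounded by $C$. The columns for $s$ and $j$ are our choices. The other entries are bounds in the sense of $\lesssim$, the last being the right side of (\ref{res}).
\begin{equation}\label{table}
\begin{array}{c|l|l|c|c|c|c|c}
 &\quad v&\quad\text{range}&\|v\|_*&s&\|\Gs v\|&j&\text{residual}\\ \hline
1&A(f_c)A(f_a)\vac&|a-c|\le2\ell&\lambda^{-2}&\lambda^{6}&\lambda^{-5}&12\ell&\lambda\\
2&A(f_c)A(f_a)\vac&|a-c|=18\ell&\lambda^{-18}&\lambda^{38}&\lambda^{-37}&76\ell&\lambda\\
3&B(g,f_a)\vac&|a-c|\le2\ell&\lambda^{-8}&\lambda^{2}&\lambda^{-1}&12\ell&\lambda\\
4&-2J\Pi|d\rangle&20\ell\le d\le200\ell&1&\lambda^{38}&\lambda&77\ell&\lambda^{39}
\end{array}
\end{equation}

In rows 1 and 2, $w\le|k-a|+|k'-c|+|a-c|$, and likewise with $a$ and $c$ exchanged. Thus (\ref{decay}) gives $\|v\|_*\lesssim\ell^{|a-c|}$, and we apply (\ref{block}).

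Rows 3 and 4 are contact vectors, and we apply (\ref{lap}). In row 3, $|v(k)|\lesssim\ell^{-|k-a|}$ on $|k-a|\le6\ell+1$, where $w\le2\ell+2|k-a|+1$. In row 4, $|v(k)|\lesssim\ell^{-\max(d,|2k-E|)}$, so $\|v\|\lesssim\lambda^{20}$ and $\|v\|_*\lesssim1$.

Far from resonance a simpler solution is available. If $v$ vanishes where $|X-E|<2\ell$, put
\begin{equation}\label{neumann}
\chi=(X-E)^{-1}\sum_{j=0}^{\ell-1}\big[(X-H_2)(X-E)^{-1}\big]^jv .
\end{equation}
Every denominator is at least $\ell$ in modulus, and the sum telescopes under $H_2-E$. Hence $\|\chi\|\le\|v\|$ and $(H_2-E)\chi=v+\Ot(\lambda\|v\|)$. The support grows by at most $\ell$ sites. The same construction works for $h_L$, with $X=k$.

\section{Errors in the Implementation of a Pulse}

We return to the finite chain, and consider any pulse of Sec.~\ref{sec:gate}. The logical space is spanned by the sets in $\mathcal A$, together with arbitrary values of the spectators. For a spectator label, $f_a$ will now stand for the longer truncation $F_a$. Define
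\begin{equation}
W|S\rangle_l=\Phi_S\equiv\prod_{a\in S}A(f_a)\vac .
\end{equation}
We show that a pulse of duration $\tau\le2\pi/\Omega$ obeys
\begin{equation}\label{pulse}
\big\|U(t+\tau,t)\,We^{-i\mathcal Et}-We^{-i\mathcal E(t+\tau)}\,\mathsf R_c(\Omega\tau,\phi)\big\|\lesssim L\lambda .
\end{equation}
We may assume $L\lambda\le1$, since the bound is trivial otherwise.

In the frame rotating with the pulse, the exact Hamiltonian is $K_0+K_1$ and the desired logical Hamiltonian is $\kappa_0+\kappa_1$, where
\begin{align}
K_0&=H-cN,&K_1&=-\tfrac\Omega2\big(e^{-i\phi}I^-+e^{i\phi}I^+\big),\nonumber\\
\kappa_0|S\rangle_l&=\sum_{a\in S}(a-c)|S\rangle_l,&\kappa_1&=-\tfrac\Omega2\big(e^{-i\phi}Q+e^{i\phi}Q^\dagger\big).
\end{align}
For a map $Y$ from logical to physical states, let $\D Y=K_0Y-Y\kappa_0$.

The errors must be bounded on superpositions of exponentially many states, and for this we use a product structure. Call $[p_i-80\ell,\,p_{i+1}+80\ell]$ the active block. Call the interval of radius $50\ell$ about each spectator home a spectator block. The blocks are far from each other and from the ends of the chain. The map $W$ is a tensor product over blocks, with all other spins up.

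On such products $\D$ obeys the Leibniz rule, since a bond between two up spins contributes nothing. Each factor has at most six columns, so its norm is at most $\sqrt6$ times its largest column norm. The spectator factors of $W$ are isometries. Estimates on basis states within one block therefore give operator-norm estimates, with no factor exponential in $n$. For example, (\ref{trunc}) gives
\begin{equation}\label{DW}
\|\D W\|\lesssim\lambda^6+n\lambda^{40}\lesssim\lambda^6 .
\end{equation}
There are three sources of error.

\subsection{Evolution without the drive}

The bound (\ref{DW}) is too weak for times of order $1/\Omega$, so we improve the active factor. For a single active magnon, replace $f_a$ by $F_a$. For an active pair $a<b$, replace the state $f_a\wedge f_b$ by $F_a\wedge F_b-\chi$, with $\chi$ from row 4 of (\ref{table}), $E=a+b$ and $d=b-a$. Since
\[
(H_2-E)\,F_a\wedge F_b=-2J\Pi|d\rangle+\Ot(\lambda^{40}),
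\]
the new state is an eigenvector up to $\Ot(\lambda^{39})$. It lies inside the active block. The resulting map $\widetilde W$ satisfies
\begin{equation}\label{dress}
\|\widetilde W-W\|\lesssim\lambda,\qquad\|\D\widetilde W\|\lesssim\lambda^{39}+n\lambda^{40}\lesssim\Omega\lambda .
\end{equation}

\subsection{Unwanted removal of a magnon}

Let $W_a|S\rangle_l=\Phi_{S\setminus a}$ if $a\in S$, and zero otherwise. The magnons in $\Phi_S$ have disjoint supports, so
\[
I^+W=\sum_a\Big[\sum_kf_a(k)\Big]W_a .
\]
There are at most $n+1$ labels $a$. Each bracket is $1+\Ot(\lambda^6)$ by (\ref{bessel}) and (\ref{trunc}). The resonant term is $W_c=WQ^\dagger$, and the others obey $\D W_a=(c-a)W_a+\Ot(\lambda^6)$. With $Y_+=\sum_{a\ne c}W_a/(c-a)$, we obtain
\begin{equation}\label{plus}
I^+W-WQ^\dagger=\D Y_++\Ot(L\lambda),\qquad\|Y_+\|\lesssim L .
\end{equation}

\subsection{Unwanted creation of a magnon}

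We first treat creation in modes other than $c$. By (\ref{bessel}), the function $g_0=\sum_{m\ne c}\psi_m/(m-c)$ is bounded by $C$ and satisfies $(h-c)g_0=1-\psi_c$. On the finite chain this equation acquires bounded terms on the two end sites. They are far from resonance, and we cancel them by (\ref{neumann}). This gives a function $g$ with
\[
|g(k)|\le C,\qquad\|1-f_c-(h_L-c)g\|_1\lesssim\lambda .
\]
Next, commute $[K_0,A(g)]$ through the factors of $\Phi_S$ using (\ref{B}):
\[
[K_0,A(g)]\,W=A\big((h_L-c)g\big)W+\sum_aB(g,f_a)W_a .
\]
The left side equals $\D(A(g)W)-A(g)\D W$. Since $I^-=A(1)$ and $\|A(g)\|\le CL$, it follows that
\begin{equation}\label{split}
I^-W=\D\big(A(g)W\big)+A(f_c)W-\sum_aB(g,f_a)W_a+\Ot(L\lambda).
\end{equation}

On free sets, $A(f_c)W$ equals $WQ$. Each remaining contribution to the two middle terms has the form $v\otimes\Phi_{S\setminus a}$, with $v$ a two-magnon vector in one block. In every case Sec.~\ref{sec:two} provides a vector $\chi$ with $(H_2-a-c)\chi=v+\Ot(\lambda)$:
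\begin{itemize}
\item \emph{Blocked transitions.} Here $v=A(f_c)A(f_a)\vac$, where $a$ is the blocking label. Use row 1 of (\ref{table}) at short range and row 2 at long range.
\item \emph{Near-resonant contact terms.} Here $v=B(g,f_a)\vac$ with $|a-c|\le2\ell$. Use row 3.
\item \emph{Off-resonant contact terms.} Here $v=B(g,f_a)\vac$ for any other label. If $a$ is active, then $|a-c|\ge18\ell$, and $|X-2a|\le12\ell+1$ on the support of $v$. If $a$ is a spectator, the corresponding numbers are $200\ell$ and $80\ell+1$. In both cases $|X-a-c|\ge2\ell$, and we use (\ref{neumann}).
\end{itemize}

Replace each $v$ by its $\chi$. Applying $\D$ to the resulting column gives
\begin{equation}\label{leib}
\big[(H_2-a-c)\chi\big]\otimes\Phi_{S\setminus a}
+\chi\otimes\Big(H-\sum_{b\in S\setminus a}b\Big)\Phi_{S\setminus a},
\end{equation}
provided that $\chi$ is separated from the other magnons. We check the separation and bound the second term.

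Except in row 2, $\|\chi\|\lesssim\lambda^{-5}$, so the second term is $\Ot(\lambda)$ as in (\ref{DW}). If $a$ is active, $\chi$ lies within $13\ell$ of $a$, while the support of another active magnon is at least $14\ell$ from $a$. If $a$ is a spectator, $\chi$ stays in its own block.

In row 2, $\|\chi\|\lesssim\lambda^{-37}$, and $\chi$ lies in the active block, which contains no other magnon. Only the spectators contribute to the second term, which is $\Ot(\lambda^{-37}n\lambda^{40})=\Ot(\lambda)$.

Thus (\ref{leib}) equals $v\otimes\Phi_{S\setminus a}+\Ot(\lambda)$ in all cases. There are $O(n)$ replacements, each of which changes one factor of a tensor product. Adding them to $A(g)W$, with the signs in (\ref{split}), defines a map $Y_-$ with
\begin{equation}\label{minus}
I^-W-WQ=\D Y_-+\Ot(L\lambda),\qquad\|Y_-\|\lesssim\lambda^{-37}.
\end{equation}

\subsection{Total error}

We combine these estimates by a first-order correction of the Schrieffer--Wolff type \cite{sw},
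\begin{equation}
\widehat W=\widetilde W+\tfrac\Omega2\big(e^{-i\phi}Y_-+e^{i\phi}Y_+\big),\qquad\|\widehat W-W\|\lesssim\lambda .
\end{equation}
Then
\begin{align*}
(K_0+K_1)\widehat W-\widehat W(\kappa_0+\kappa_1)
={}&\D\widetilde W+\big[\D(\widehat W-\widetilde W)+K_1W-W\kappa_1\big]\\
&+K_1(\widehat W-W)-(\widehat W-W)\kappa_1 .
\end{align*}
Each term is $\Ot(\Omega L\lambda)$. This follows from (\ref{dress}) for the first, from (\ref{plus}) and (\ref{minus}) for the bracket, and from $\|K_1\|\le\Omega L$ and $\|\kappa_1\|\le\Omega$ for the last two. Duhamel's formula over a time $\tau\le2\pi/\Omega$ now gives
\[
\big\|e^{-i(K_0+K_1)\tau}W-We^{-i(\kappa_0+\kappa_1)\tau}\big\|\lesssim L\lambda .
\]
Finally, $U(t+\tau,t)=e^{-icN(t+\tau)}e^{-i(K_0+K_1)\tau}e^{icNt}$. The map $W$ preserves the number of excitations, and $\kappa_0$ commutes with $\kappa_1$. This proves (\ref{pulse}).

\section{General Circuits and Shor's Algorithm}

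Apply the pulse sequences for the gates of $\mathsf U$ one after another. Within a gate, the maps $W$ for successive pulses agree on the states that the ideal evolution passes from one pulse to the next. At the beginning and end of a gate all qubits are at home, and there $W=W_0+\Ot(\lambda^6)$.

The exact evolution is unitary, so the errors (\ref{pulse}) at most add. There are at most $1100\ell G$ pulses, and $L=200\ell(n+1)$. The total error is therefore $\lesssim nG\lambda$, which is (\ref{main}).

For a target error $\varepsilon$, let $M=nG/\varepsilon$ and take the smallest $\ell\ge\ell_0$ with $(\ell/C)^\ell\ge M$. As $M\to\infty$ at fixed $J/\delta\omega$, we have $\ell=(1+o(1))\log M/\log\log M$ and $\lambda=M^{-1-o(1)}$. Restoring units, the cost is
\begin{equation}\label{cost}
L=O\Big(\frac{n\log M}{\log\log M}\Big),\qquad
\text{number of pulses}=O\Big(\frac{G\log M}{\log\log M}\Big),\qquad
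T\le\frac{G\,M^{38+o(1)}}{|\delta\omega|}.
\end{equation}
No diagonalization is needed to find the pulses. They depend on $J$ only through the choice of $\ell$ and the common frequency shift $2J$. A perturbation of the Hamiltonian of norm $\varepsilon/T$ adds at most $\varepsilon$ to the error, so inverse-polynomial precision in the parameters suffices.

As an example, Shor's algorithm \cite{shor} factors an $m$-bit number with $O(m)$ qubits and polynomially many gates, which can be made nearest-neighbor by swaps. By (\ref{cost}), a Heisenberg chain of $O(m\log m/\log\log m)$ spins runs it in polynomial time.

The result also holds when the $zz$ part of the exchange has a different strength $J_z\ne0$. The frequency shift becomes $2J_z$, and $H_2=H_0-2J_z\Pi$. The limit in the proof of (\ref{lap}) becomes $2J_z$, which is still nonzero. The operator $B(g,f)$ remains a sum of terms $I_k^-I_{k+1}^-$, with coefficients bilinear in the values of $g$ and $f$ on that bond. No other property of $B$ was used, and the constants now depend on $J_z$ as well.

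\section{Conclusions}

A uniform Heisenberg chain in a linear field gradient, controlled only by uniform rectangular pulses, simulates any quantum circuit with polynomial overhead. The coupling is never switched or refocused, and it need not be small compared with the gradient. The exponential cost in Ref.~\cite{kbtl} comes from addressing every transition separately. It is avoided by using a dilute set of magnon states, at the price of a sublogarithmic number of spins per qubit.

The gates work at every coupling because of the resolvent bound (\ref{lap}). It yields both the blockade of a nearby magnon and the stability of a slightly more distant pair.

We have treated a closed system. The exponent in (\ref{cost}) is not optimized, and the compactness argument gives no explicit dependence of the constants on $J/\delta\omega$. It remains open whether a constant number of spins per qubit, or a time nearly linear in $G$, can be reached with the same Hamiltonian.

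\end{document}
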